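# COMPETITION INTERFACES FROM ARBITRARY INITIAL CONDITIONS

Claude

*Autonomous unpublished manuscript*

We consider two clusters competing in the corner growth model, with general i.i.d. weights having more than four moments and with no assumption on the initial growth interface. If the initially vacant set fits inside a cone of angle less than $180°$, the competition interface is directed into a random face of the limit shape. In every other case it is asymptotically deterministic: up to flat edges of the shape, it follows the *bisector* of the two halves of the initial interface. For exponential weights this gives a necessary and sufficient condition for an asymptotic direction to exist. We also obtain an explicit necessary and sufficient condition for the second-class particle in the totally asymmetric simple exclusion process to have an asymptotic speed.

## 1. Introduction

In the corner growth model, a site of $\mathbb Z^2$ becomes occupied a random time after its left and lower neighbors do. If the two halves of the initial boundary are given different colors, and each new site takes the color of the later of these two neighbors, a path forms between the colors. This is the *competition interface* of Ferrari and Pimentel [8].

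Ferrari, Martin and Pimentel [7] proved that it has an asymptotic direction with probability 1, under two hypotheses: the weights are exponential, and the vacant set is asymptotically a cone of angle less than $270°$. The direction is random for angles below $180°$ and deterministic otherwise.

Each hypothesis has since been relaxed in the random phase. Cator and Pimentel [4] kept exponential weights, observed that it suffices for the vacant set to be *contained* in a cone of angle less than $180°$, and expressed the law of the direction through Busemann functions. Georgiou, Rassoul-Agha and Seppäläinen [9, 10] treated general weights when the vacant set is a quadrant, under a regularity assumption on the limit shape. That assumption has now been verified by Janjigian, Rassoul-Agha and Seppäläinen [12], who adapted an argument of OpenAI [16]; see also [13, Remark 4.4].

We remove both hypotheses, in both phases. The two halves of the initial interface may oscillate without bound, and may approach the negative coordinate axes in direction arbitrarily fast. The phase transition survives, but the deterministic phase has to be described differently, because a direction need not exist there. Replace each passage time by its value under the limit shape, and call the interface of this nonrandom competition the bisector. We show that the random interface follows the bisector unless the vacant set fits in a cone of angle less than $180°$.

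For general weights our results are stated in terms of faces of the limit shape. This is unavoidable: we show that whenever the shape has a flat edge, there is a flat initial condition for which the interface has no direction. Flat edges do occur for some weights with atoms. Their absence for continuous weights has been announced [13, Remark 3.3]; we neither prove nor use it. For exponential weights all faces are points, and no qualification is needed.

With exponential weights the interface encodes a second-class particle in the totally asymmetric simple exclusion process (TASEP). This particle follows the characteristic of the macroscopic profile when that characteristic is unique [18, 19], and picks a random one in a rarefaction fan [6, 15, 7]. We determine exactly when it has an asymptotic speed. The answer cannot be read off from the hydrodynamic limit at a given scale. A configuration may look like a fan over long ranges of scales, while the speed there is dictated by features of much smaller size.

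The main step of the proof addresses this difficulty. We compare the random and the deterministic advantage of a starting point, uniformly in its distance from the origin, which may be much smaller or much larger than that of the target. In all ranges, a small rotation of the target gains more than the randomness can take away. At short distances we use path-crossing comparisons with Busemann functions, in the manner of [5, 9]. At long distances we use the Brownian behavior of thin rectangles [11, 14].

Among related results, we mention the strong law for the asymmetric exclusion process with step initial data [1] and the study of competition interfaces in the directed landscape [17].

Section 2 contains the definitions and Theorems 1–3. In Section 3 we prove the comparison (Proposition 3.1) and deduce Theorems 1 and 2, on the competition interface. Theorem 3, on the second-class particle, is proved in Section 4.

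## 2. Definitions and results

### 2.1. Passage times and the limit shape

Let $\omega(z)$, $z\in\mathbb Z^2$, be i.i.d. nonnegative weights with mean $\mu$ and variance $\sigma^2>0$. We assume throughout that $\mathbb E\,\omega(0)^p<\infty$ for some $p>4$.

Write $z=(z(1),z(2))$ and $|z|=|z(1)|+|z(2)|$, and call $z(1)+z(2)$ the *level* of $z$. Paths take steps $e_1=(1,0)$ and $e_2=(0,1)$. For $x\le z$, let $T(x,z)$ be the maximal weight of a path from $x$ to $z$, endpoints included. A maximizing path is a *geodesic*.

By [14, Theorems 2.4 and 5.1], there is a continuous, concave, symmetric, 1-homogeneous function $g$ on $\mathbb R_+^2$ such that
$$T(0,z)=g(z)+o(|z|)\ \text{ a.s.},\qquad g(1,\alpha)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)\ \text{ as }\alpha\downarrow0. \tag{2.1}$$
By [12, Theorem 2.1], $g$ is differentiable, hence $C^1$, in the open quadrant. Its partial derivatives are at least $\mu$, by superadditivity. Define the *density* of $z$ by
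$$d(z)=\frac{\partial_1g(z)}{\partial_1g(z)+\partial_2g(z)},$$
with $d=0$ on the horizontal axis and $d=1$ on the vertical axis.

Put $\xi_s=(1-s,s)$. By concavity and homogeneity, $\partial_1g(\xi_s)$ is nondecreasing and $\partial_2g(\xi_s)$ is nonincreasing in $s$. Together with (2.1), this shows that $s\mapsto d(\xi_s)$ is a continuous nondecreasing map of $[0,1]$ onto itself. The *faces* of the shape are the sets $F_r=\{\xi_s:d(\xi_s)=r\}$. All but countably many are points, and we call $g$ *strictly concave* if all are.

For $0<r<1$, the gradient of $g$ has a constant value $h(r)=\kappa(r)(r,1-r)$ on $F_r$. The function $h$ is continuous, and for $z\ne0$,
$$g(z)\le h(r)\cdot z,\quad\text{with equality if and only if } d(z)=r. \tag{2.2}$$
For exponential weights of mean 1, $g(z)=(\sqrt{z(1)}+\sqrt{z(2)})^2$ and $h(r)=(1/(1-r),1/r)$.

We use Busemann functions in the following form ([9], combined with [12]; see [13, Theorem 3.4]). For each $r\in(0,1)$ there is a shift-covariant function $\mathcal B_r(x,y)$ of the weights such that, with probability 1,
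$$\mathcal B_r(x,y)=\lim_{n\to\infty}\big[T(x,z_n)-T(y,z_n)\big] \tag{2.3}$$
for all $x,y$ and all sequences with $|z_n|\to\infty$ and $d(z_n)\to r$. It is additive and integrable, and
$$\min_{i=1,2}\mathcal B_r(x,x+e_i)=\omega(x),\qquad \mathbb E\,\mathcal B_r(x,y)=h(r)\cdot(y-x). \tag{2.4}$$

### 2.2. Competition interfaces and bisectors

An *initial interface* is given by any two integer sequences $0\le a_1\le a_2\le\cdots$ and $0\le b_1\le b_2\le\cdots$. Put $A_k=(-a_k,k)$ and $B_m=(m,-b_m)$. The vacant set consists of the sites $z$ with $z\ge A_k$ or $z\ge B_m$ for some $k$ or $m$. Let
$$\lambda=\liminf_{k\to\infty}\frac{k}{|A_k|},\qquad \rho=\limsup_{m\to\infty}\frac{b_m}{|B_m|}.$$
Note that
$$-h(r)\cdot A_k=\kappa(r)\,(r|A_k|-k),\qquad -h(r)\cdot B_m=\kappa(r)\,(b_m-r|B_m|). \tag{2.5}$$
Thus $\lambda>\rho$ exactly when the vacant set lies in the intersection of two nonparallel half-planes. We call the interface *conical* if $\lambda$ and $\rho$ are true limits, with $\lambda>0$ and $\rho<1$. This is the hypothesis of [7].

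For $z\in\mathbb Z_+^2\setminus\{0\}$ define
$$G^1(z)=\max_{k\le z(2)}T(A_k,z),\qquad G^2(z)=\max_{m\le z(1)}T(B_m,z),\qquad D=G^1-G^2,$$
where an empty maximum is $-\infty$. Define $\bar G^1,\bar G^2,\bar D$ in the same way, with $g(z-x)$ in place of $T(x,z)$.

Both $D$ and $\bar D$ are nondecreasing as $z$ moves up or to the left (see the start of Section 3). So there is a unique $\phi_n\in\mathbb Z_+^2$ of level $n$ with
$$D(\phi_n+e_2)\ge0>D(\phi_n+e_1).$$
The path $\phi=(\phi_n)$ is the *competition interface*. For continuous weights it is the interface of [7]; otherwise we have assigned ties to cluster 1. The *bisector* $\bar\phi$ is the deterministic path obtained in the same way from $\bar D$.

**THEOREM 1.** *Consider any initial interface.*

(a) *If $\lambda>\rho$, then $d(\phi_n)$ converges a.s. to a random variable $R$ with essential infimum $\rho$ and essential supremum $\lambda$.*

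(b) *If $\lambda\le\rho$, then a.s.*
$$d(\phi_n)-d(\bar\phi_n)\to0,$$
*and all limit points of $d(\phi_n)$ lie in $[\lambda,\rho]$.*

If $g$ is strictly concave, in particular for exponential weights, then $d$ is a homeomorphism of the set of directions, and (b) says that $|\phi_n-\bar\phi_n|=o(n)$. Hence *$\phi_n/n$ converges a.s. if $\lambda\ge\rho$ or if $\bar\phi_n/n$ converges, and otherwise it a.s. does not converge. The limit is random if and only if $\lambda>\rho$.*

The next result identifies the limits. Put
$$W^1_r=\sup_k\mathcal B_r(A_k,0),\qquad W^2_r=\sup_m\mathcal B_r(B_m,0).$$

**THEOREM 2.** (a) *Let the weights be continuous and $\rho<r<\lambda$. Then $\mathbb P(R=r)=0$, and the events $\{R<r\}$ and $\{W^1_r>W^2_r\}$ agree a.s. In particular, $\phi_n/n$ converges a.s. if $F_\lambda$ and $F_\rho$ are points.*

(b) *For a conical interface with $\lambda<\rho$, $\phi_n/n$ converges a.s. to the unique $\xi_s$ with $(h(\lambda)-h(\rho))\cdot\xi_s=0$.*

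(c) *If $F_r$ is not a point, there is a conical interface with $\lambda=\rho=r$ for which $\phi_n/n$ a.s. does not converge.*

For exponential weights, the formula in (a) is that of [4], and (b) is the formula $\tan\theta=\lambda\rho/((1-\lambda)(1-\rho))$ of [7]. For continuous weights, the two theorems show that every conical interface produces a direction if and only if $g$ is strictly concave.

### 2.3. Second-class particles

Consider the TASEP with jumps to the right at rate 1. Start with a second-class particle at the origin and a configuration $\eta$ elsewhere, having infinitely many particles on the left and infinitely many holes on the right. Let $X(t)$ be the position of the second-class particle.

Such configurations correspond bijectively to initial interfaces: the $k$th particle on the left is at $-|A_k|$, and the $m$th hole on the right is at $|B_m|$. Then
$$\lambda=\liminf_{y\to\infty}\frac1y\sum_{i=1}^y\eta(-i),\qquad\rho=\limsup_{y\to\infty}\frac1y\sum_{i=1}^y\eta(i).$$
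For real $u$, integers $y\ge0$ and $t>0$, let
$$S^u_-(y)=\sum_{i=1}^y(u-\eta(-i)),\qquad S^u_+(y)=\sum_{i=1}^y(\eta(i)-u),\qquad M_\pm(t,u)=\max_{y\ge0}\Big\{S^u_\pm(y)-\frac{y^2}{4t}\Big\}.$$
The function $\Lambda(t,u)=M_-(t,u)-M_+(t,u)$ is continuous and nondecreasing in $u$, with $\Lambda(t,0)\le0\le\Lambda(t,1)$. Let $u_t\in[0,1]$ be any of its zeros. The point $(1-2u_t)t$ is where the Hopf–Lax optimizer for the Burgers equation, with the *unscaled* configuration as initial datum, passes from one half-line to the other.

Finally, let $\hat S^u_\pm$ be the least nondecreasing concave function on $[0,\infty)$ with $\hat S^u_\pm(y^2)\ge S^u_\pm(y)$ for all integers $y\ge0$.

**THEOREM 3.** (a) *If $\lambda>\rho$, then $X(t)/t\to1-2R$ a.s.*

(b) *If $\lambda\le\rho$, then $X(t)/t-(1-2u_t)\to0$ a.s.*

(c) *Let $\lambda\le\rho$ and $u\in[0,1]$. Then $X(t)/t\to1-2u$ a.s. if and only if*
$$\hat S^u_+(w)-\hat S^u_-(w)=o(\sqrt w)\qquad\text{as }w\to\infty. \tag{2.6}$$
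*If no $u\in[0,1]$ satisfies (2.6), then $X(t)/t$ a.s. does not converge.*

Part (a) is known [7, 4] and is stated to complete the classification. Here are two consequences of (c).

First, densities are not needed. If $\eta(-i)=1-\eta(i)$ for all $i\ge1$, then $\lambda=1-\rho$ and $S_-^{1/2}=S_+^{1/2}$, so the speed is a.s. $0$ whenever $\rho\ge1/2$. This applies when the particles on the right fill exactly the intervals $(j!,3\cdot j!]$, $j\ge3$. Yet on scales far from both $j!$ and $(j+1)!$, that configuration looks like the step, for which the speed is uniform on $[-1,1]$.

Second, if $\lambda<\rho$ and one side has a density, then a speed exists only if the other side has a density too. Indeed, suppose the right side has density $\rho$ and (2.6) holds. Then $\hat S_-^u(w)=c\sqrt w+o(\sqrt w)$ with $c=(\rho-u)_+$. Here $c>0$, since otherwise $\limsup S^u_-(y)/y=u-\lambda>0$ gives a contradiction. Now $\hat S^u_-$ is affine between its points of contact with the data, while $c\sqrt w$ is strictly concave. So the ratios of successive contact points tend to 1. As $S_-^u$ is Lipschitz, $S^u_-(y)/y\to c$.

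## 3. Random and deterministic passage times

We measure the advantage of starting from $x$ rather than from the origin by
$$U(x,z)=T(x,z)-T(0,z),\qquad\bar U(x,z)=g(z-x)-g(z).$$
Similarly, put $U^i(z)=G^i(z)-T(0,z)$ and $\bar U^i(z)=\bar G^i(z)-g(z)$, so that $D=U^1-U^2$ and $\bar D=\bar U^1-\bar U^2$.

Let $Q=\{(-a,k):a\ge0,\ k\ge1\}$. Every statement below about $Q$ or the $A_k$ has a mirror image, obtained by exchanging the coordinates, which applies to the $B_m$.

For $x=(-a,k)\in Q$ and $z\ge x$ in the open quadrant,
$$\bar U(x,z)=\int_0^1(a\,\partial_1g-k\,\partial_2g)(z-\theta x)\,d\theta. \tag{3.1}$$
If $z'$ is above and to the left of $z$, this gives $\bar U(x,z')\ge\bar U(x,z)$. Also $U(x,z')\ge U(x,z)$, because geodesics from $x$ to $z$ and from $0$ to $z'$ meet and can exchange their final parts. With the mirror images, this proves the monotonicity of $D$ and $\bar D$.

Let $z_n^s=(n-\lfloor sn\rfloor,\lfloor sn\rfloor)$. The deterministic phase rests on the following comparison.

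**PROPOSITION 3.1.** *Let $0<s<s'<1$ with $d(\xi_s)<d(\xi_{s'})$, and write $z=z^s_n$, $z'=z_n^{s'}$. With probability 1, along every sequence of pairs $(n,x)$ with $n\to\infty$, $x\in\{A_k\}$ and $x\le z$, the differences*
$$U(x,z')-\bar U(x,z)\qquad\text{and}\qquad\bar U(x,z')-U(x,z)$$
*are bounded below, and they tend to $+\infty$ if $|x|\to\infty$.*

We need separate estimates for $|x|$ at least of order $n$ and for $|x|=o(n)$.

### 3.1. Distant starting points

The first lemma combines the decomposition into Bernoulli weights used in [14] with a moment inequality of the type found in [3].

**LEMMA 3.1.** *For $4\le q<p$, we have $\|T(0,z)-\mathbb ET(0,z)\|_q\le C(1+|z|)^{1/2}$.*

PROOF. Let $N=|z|+1$ and $Z=T(0,z)$. Let $V$ be the last-passage time from $0$ to $z$ for the weights $\omega^2$, and $V_\tau$ the one for the weights $\mathbf 1\{\omega^2>\tau\}$. Then $V\le\int_0^\infty V_\tau\,d\tau$.

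Put $p_\tau=\mathbb P(\omega(0)^2>\tau)$ and $y=2eN\sqrt{p_\tau}$. A set of $j\le N$ sites on a path is determined by two nondecreasing sequences of coordinates, so
$$\mathbb P(V_\tau\ge j)\le\binom{N+j}{j}^2p_\tau^j\le(y/j)^{2j}.$$
Hence $\mathbb EV_\tau^{q/2}\le C\max(y^2,y^{q/2})\le CN^{q/2}p_\tau$. Since $p_\tau^{2/q}\le C\min(1,\tau^{-p/q})$, Minkowski's inequality gives $\|V\|_{q/2}\le CN$.

Let $\nu$ be a median of $Z$, and put $f(Z)=\operatorname{sgn}(Z-\nu)|Z-\nu|^{q/2}$. Choose a geodesic. Setting $\omega(v)$ to zero decreases $Z$ by at most $\omega(v)$ if $v$ is on it, and leaves $Z$ unchanged otherwise. As $f(Z)$ has median zero, the Efron–Stein inequality gives
$$\mathbb E|Z-\nu|^q\le2\operatorname{Var}f(Z)\le C\,\mathbb E\big[(|Z-\nu|+\sqrt V)^{q-2}V\big].$$
By Hölder's inequality, $\|Z-\nu\|_q\le C\|\sqrt V\|_q\le C\sqrt N$. □

**LEMMA 3.2.** *For each $n$, let $P_n$ be a deterministic set of $O(n)$ pairs $x\le y$ such that at least one coordinate of $y-x$ is at most $n$. Then a.s., uniformly over $P_n$ as $n\to\infty$,*
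$$T(x,y)=g(y-x)+o\Big(\sqrt{n(n+|y-x|)}\Big).$$
*If the weights have all moments, $P_n$ may have any polynomial size.*

PROOF. By Lemma 3.1, $T(x,y)$ differs from its mean by more than $\varepsilon\sqrt{n(n+|y-x|)}$ with probability $O(n^{-q/2})$. Take $q>4$, or $q$ large in the second case, and apply Borel–Cantelli.

It remains to estimate the means. By symmetry, consider $z=(N,k)$ with $k\le n$. The function $\mathbb ET(0,z)-\mu$ is superadditive, so it is at most $g(z)$. For the lower bound we argue along subsequences. If $N=O(n)$, it follows from (2.1) and Fatou's lemma.

Suppose that $N/n\to\infty$. Then (2.1) gives
$$g(z)=\mu N+(2\sigma+o(1))\sqrt{Nk}.$$
If $k$ is bounded, the inequality $\mathbb ET(0,z)\ge\mu N$ is enough. If $k\to\infty$, fix $K$ and put $j=\lfloor k/K\rfloor$ and $\ell=\lfloor N/j\rfloor$, so that $\ell\to\infty$. By superadditivity,
$$\mathbb ET(0,z)\ge\mu N+j\big[\mathbb ET(0,(\ell,K))-\mu-\mu\ell\big].$$
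The variable $(T(0,(\ell,K))-\mu\ell)/(\sigma\sqrt\ell)$ converges in law to the Brownian last-passage time $Y_K$ across $K+1$ lines of unit length [11]. By Lemma 3.1, the means converge too. Therefore
$$\liminf\frac{\mathbb ET(0,z)-\mu N}{\sigma\sqrt{Nk}}\ge\frac{\mathbb EY_K}{\sqrt K}.$$
By [2], $Y_K$ has the law of the top eigenvalue of a GUE matrix of size $K+1$, so the right side tends to 2 as $K\to\infty$. □

### 3.2. Nearby starting points

Call a path an *$r$-path* if $\mathcal B_r(v,v')=\omega(v)$ for each of its steps $v\to v'$. By (2.4), an infinite $r$-path starts from every site. Also, for $x\le v$,
$$T(x,v)-\omega(v)\le\mathcal B_r(x,v), \tag{3.2}$$
with equality if an $r$-path joins $x$ to $v$. The next lemma is a variant of results in [9, 10].

**LEMMA 3.3.** *Fix $r\in(0,1)$. With probability 1:*

(i) *$\mathcal B_r(0,x)=h(r)\cdot x+o(|x|)$ as $|x|\to\infty$ in $\mathbb Z^2$.*

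(ii) *If $|x_n|=o(n)$ along a sequence $n\to\infty$, and $y_n$ is the site of level $n$ on an $r$-path from $x_n$, then all limit points of $y_n/n$ lie in $F_r$.*

PROOF. By the ergodic theorem, $\mathcal B_r(0,nx)/n\to h(r)\cdot x$ for each $x\in\mathbb Z^2$. By (2.4), $\mathcal B_r(0,\cdot)$ is nondecreasing in each coordinate. Given $K$, place $x$ between two diagonally adjacent points of the grid $\lceil|x|/K\rceil\mathbb Z^2$. This gives (i) up to an error $C|x|/K$, and $K$ is arbitrary.

For (ii), take a small rational $\delta>0$. For large $n$,
$$\mathcal B_r(x_n,y_n)\le T(x_n,y_n)\le T(-\lceil\delta n\rceil(1,1),y_n).$$
Apply (i) on the left. On the right apply Lemma 3.2, to all possible endpoints of level $n$. Any limit point $\zeta$ of $y_n/n$ then satisfies $h(r)\cdot\zeta\le g(\zeta+(\delta,\delta))$. Let $\delta\to0$ and use (2.2). □

**LEMMA 3.4.** *Fix $r\in(0,1)$. With probability 1, for every $\varepsilon>0$:*

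(i) *For all but finitely many $z$ with $d(z)\le r-\varepsilon$, we have $U(x,z)\le\mathcal B_r(x,0)$ for every $x\in Q$ with $x\le z$.*

(ii) *Along any sequence with $|z|\to\infty$, $d(z)\ge r+\varepsilon$, $x\in Q$ and $|x|=o(|z|)$, eventually $U(x,z)\ge\mathcal B_r(x,0)$.*

PROOF. At their first common level, a path from $x\in Q$ is weakly to the left of a path from $0$. If the order is reversed at a later level, the paths share a site.

In (i), an $r$-path from $0$ passes to the left of $z$, by Lemma 3.3(ii). It therefore meets a geodesic from $x$ to $z$, say at $v$. By (3.2),
$$T(x,z)\le\mathcal B_r(x,v)+T(v,z),\qquad T(0,z)\ge\mathcal B_r(0,v)+T(v,z).$$
Subtracting proves (i).

In (ii), an $r$-path from $x$ passes to the right of $z$, again by Lemma 3.3(ii). It meets a geodesic from $0$ to $z$, and the same two inequalities hold with $x$ and $0$ exchanged. □

PROOF OF PROPOSITION 3.1. If $x$ is constant, both differences converge, by (2.3) and the differentiability of $g$. Passing to subsequences, we may therefore assume that $|x|\to\infty$ and that $|x|/n$ has a limit in $[0,\infty]$. Put
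$$\chi=\min\big(|x|,\sqrt{n|x|}\big).$$
It suffices to show that, for some $c>0$,
$$U(x,z)-\bar U(x,z)=o(\chi),\qquad U(x,z')-\bar U(x,z')=o(\chi), \tag{3.3}$$
$$\bar U(x,z')-\bar U(x,z)\ge c\chi\quad\text{eventually}. \tag{3.4}$$

If $|x|/n$ has a nonzero limit, then $\chi$ is of order $\sqrt{n(n+|x|)}$. In this case (3.3) follows from Lemma 3.2, applied to the starting points $0,A_1,\dots,A_n$ and the endpoints $z,z'$.

If $|x|=o(n)$, let $r=d(\xi_s)$ and take rationals $r^-<r<r^+$ in $(0,1)$. By Lemma 3.4, eventually
$$\mathcal B_{r^-}(x,0)\le U(x,z)\le\mathcal B_{r^+}(x,0).$$
Lemma 3.3(i) and the continuity of $h$ give $U(x,z)=-h(r)\cdot x+o(|x|)$. The same expansion holds for $\bar U(x,z)$, since $g$ is $C^1$. The argument for $z'$ is identical, and (3.3) follows.

For (3.4), write $x=(-a,k)$. By (3.1), the difference equals
$$\int_0^1\Big(a\big[\partial_1g(z'-\theta x)-\partial_1g(z-\theta x)\big]+k\big[\partial_2g(z-\theta x)-\partial_2g(z'-\theta x)\big]\Big)d\theta.$$
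Both brackets are nonnegative. By (2.2), the vector $\nabla g(\xi_{s'})-\nabla g(\xi_s)$ has positive inner product with $\xi_s$ and negative inner product with $\xi_{s'}$, so neither of its coordinates vanishes. Hence, for some $\delta>0$, both brackets are bounded away from zero when $\theta|x|\le\delta n$. The integral is thus at least $c\min(|x|,\delta n)$, which proves (3.4) when $|x|=O(n)$.

Finally, if $|x|/n\to\infty$, then $a\sim|x|$ because $k\le n$. By (2.1), the difference is
$$2\sigma\sqrt a\,\Big(\sqrt{z'(2)-k}-\sqrt{z(2)-k}\Big)+o(\sqrt{an})\ \ge\ \big(\sigma(s'-s)-o(1)\big)\sqrt{an}.$$
This is (3.4) in the remaining case. □

We also record how $\lambda$ governs the advantage of cluster 1.

**LEMMA 3.5.** *Fix $r\in(0,1)$. With probability 1, the following hold for every sequence with $|z_n|\to\infty$ and $d(z_n)\to r$.*

(i) *If $r>\lambda$, then $U^1(z_n)\to\infty$ and $\bar U^1(z_n)\to\infty$.*

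(ii) *If $r<\lambda$, the maximizers in $G^1(z_n)$ stay in a finite set, the supremum $W^1_r$ is attained, and $U^1(z_n)\to W_r^1$. Moreover, $\sup\{U^1(z):d(z)\le r\}<\infty$.*

*For cluster 2, the same statements hold when $r<\rho$ and $r>\rho$, respectively.*

PROOF. We have $\liminf U^1(z_n)\ge W^1_r$ and $\liminf\bar U^1(z_n)\ge\sup_k(-h(r)\cdot A_k)$. If $r>\lambda$, both bounds are infinite, by (2.5) and Lemma 3.3(i).

If $r<r^+<\lambda$, the same two facts give $\mathcal B_{r^+}(A_k,0)\to-\infty$. By Lemma 3.4(i), $U(A_k,z)\le\mathcal B_{r^+}(A_k,0)$ for all admissible $k$ and all but finitely many $z$ with $d(z)\le(r+r^+)/2$. Together with (2.3), this proves (ii). □

### 3.3. Proofs of the limit theorems

We work on the event where the preceding results and their mirror images hold for all rational $s,s'\in(0,1)$ and all the corresponding densities $r=d(\xi_s)$. These densities are dense in $(0,1)$.

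If $d(\xi_s)>\max(\lambda,\rho)$, Lemma 3.5 gives $D(z_n^s)\to\infty$. If $d(\xi_s)<\min(\lambda,\rho)$, it gives $D(z_n^s)\to-\infty$. So in both phases,
$$\text{all limit points of } d(\phi_n)\text{ lie between }\lambda\text{ and }\rho. \tag{3.5}$$

PROOF OF THEOREM 1(b). Suppose that $\lim d(\bar\phi_n)<\lim d(\phi_n)$ along a subsequence. Choose rationals $s<s'$ whose densities $r<r'$ lie strictly between these limits. With $z=z_n^s$ and $z'=z_n^{s'}$, we eventually have $\bar D(z)\ge0\ge D(z')$ along the subsequence.

Let $x\in\{A_k\}$ attain $\bar G^1(z)$, and let $y\in\{B_m\}$ attain $G^2(z')$. Since $z'$ is above and to the left of $z$, also $x\le z'$ and $y\le z$. Therefore
$$\begin{aligned}\bar U(y,z)&\le\bar U^2(z)\le\bar U^1(z)=\bar U(x,z),\\ U(x,z')&\le U^1(z')\le U^2(z')=U(y,z').\end{aligned} \tag{3.6}$$
Adding these gives
$$\big[U(x,z')-\bar U(x,z)\big]+\big[\bar U(y,z)-U(y,z')\big]\le0.$$
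By Proposition 3.1 and its mirror image, $x$ and $y$ must both stay bounded. The right sides in (3.6) are then bounded, so $\bar U^2(z)$ and $U^1(z')$ are bounded above. Lemma 3.5(i) forces $\rho\le r$ and $r'\le\lambda$. This contradicts $\lambda\le\rho$.

The case $\lim d(\bar\phi_n)>\lim d(\phi_n)$ is excluded in the same way, with barred and unbarred quantities exchanged. □

REMARK. For interfaces with $\lambda>0$ and $\rho<1$, a single null set serves for all of them, so the interface may even depend on the weights. Indeed, it entered the null set only through Lemma 3.2 in the proof of (3.3). When $|A_k|=O(k)$, we can instead apply that lemma to the starting points $(-\lfloor j\delta n\rfloor,k)$, with $0\le j\le\delta^{-2}$ and $0\le k\le n$, for rational $\delta$. We then use the monotonicity of $T((-a,k),z)$ in $a$ and let $\delta\to0$.

PROOF OF THEOREM 1(a). The convergence follows by a noncrossing argument like that of [7]. Suppose that $d(\phi_n)$ does not converge. Choose a rational $s$ such that $r=d(\xi_s)$ lies strictly between its lower and upper limits. Then $r<\lambda$ by (3.5), and $D(z_n^s)\ge0$ infinitely often.

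By Lemma 3.5(ii), a single $A_k$ attains $G^1(z_n^s)$ for infinitely many of these $n$. We have $D(v)\ge0$ at every site $v$ of the quadrant on a geodesic from $A_k$ to such a $z_n^s$. Otherwise a path from some $B_m$ through $v$ would beat the geodesic.

A subsequence of these geodesics converges to an infinite path, which is an $r$-path by (2.3). It is directed into $F_r$ by Lemma 3.3(ii), and $D\ge0$ along it. Hence $\limsup d(\phi_n)\le r$, a contradiction. So $R$ exists and lies in $[\rho,\lambda]$.

To find the range of $R$, fix a rational $s$ with $r=d(\xi_s)>\rho$ and $r\ne1/2$. We show that
$$\mathbb P\big(D(z_n^s)>0\text{ for all large }n\big)>0. \tag{3.7}$$
This gives $\mathbb P(R\le r)>0$, and with its mirror image completes the proof.

Let $L\le\infty$ be the essential supremum of the weights. By symmetry and (2.2), $g(\xi_s)<g(\xi_{1/2})\le L$. Fix $r^-\in(\rho,r)$ and let
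$$C_*=\sup\{U^2(z):d(z)\ge r^-\},$$
which is a.s. finite by Lemma 3.5.

For large $N$, put $y=z_N^s$. Let $\Pi$ be the path that goes right from $A_1$ to $(0,1)$, up to $(0,y(2))$, and right to $y$, with $y$ omitted. Form new weights $\omega'$ by replacing those on $\Pi$ with independent samples conditioned to exceed a number $L'\in(g(\xi_s),L)$. We arrange that the following holds with probability tending to 1 as $N\to\infty$:

$(*)$ A path from $\{B_m\}$ that first meets $\Pi$ at $v$ has $\omega'$-weight less than $L'(|v|-1)$ before $v$.

Any such $v$ lies on the top row of $\Pi$. There are two cases.

*Case 1: $L=\infty$ or $r>1/2$.* We can fix $L'<L$ larger than $g(\xi_{s'})$ for all $s'\ge s$. For $r>1/2$ this uses the concavity and symmetry of $g$. The weight in $(*)$ is at most $G^2(v)\le T(0,v)+C_*=g(v)+o(N)$, and $(*)$ follows.

*Case 2: $L<\infty$ and $r<1/2$.* Take $L'=L-1/N$. Since $\rho<1/2$, the level $\ell_m$ of $B_m$ tends to infinity. The weight in $(*)$ is at most $L(|v|-\ell_m)$, whereas $L'(|v|-1)\ge L(|v|-1)-1$. This settles all but a fixed finite set of $m$.

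For the remaining $m$, fix $c>0$ with $\mathbb P(\omega(0)\le L-c)>0$. At each site $v\ge B_m$ with $|v-B_m|<K$, replace the weight by its minimum with an independent sample conditioned to be at most $L-c$. This lowers our bound by $cK$, so $(*)$ holds for a large fixed $K$. For large $N$, the lowered sites are disjoint from $\Pi$ and from $y+\mathbb Z_+^2$.

In either case, consider the weights $\omega'$ and a path from $\{B_m\}$ to $z=z_n^s$, with $n$ large. If it meets $\Pi$, then by $(*)$ it is strictly beaten by a path from $A_1$. If it avoids $\Pi$, its weight is at most $T(0,z)+C_*$. On the other hand, there is a path from $A_1$ of weight at least $L'(N-1)+T(y,z)$, and
$$\lim_{n\to\infty}\big[T(y,z)-T(0,z)\big]=\mathcal B_r(y,0)=-Ng(\xi_s)+o(N).$$
As $L'-g(\xi_s)$ is bounded away from zero, for large $N$ the event in (3.7) has positive probability for $\omega'$. The law of $\omega'$ is absolutely continuous with respect to that of $\omega$, so (3.7) follows. □

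PROOF OF THEOREM 2. (a) By Lemma 3.5, a.s. $D(z_n)\to W_r^1-W_r^2$ for every sequence with $|z_n|\to\infty$ and $d(z_n)\to r$. The limit equals $\mathcal B_r(A_k,B_m)$ for some $k,m$. For fixed $k,m$, (2.3) shows that $\mathcal B_r(A_k,B_m)-\omega(A_k)$ is independent of $\omega(A_k)$. So the limit is a.s. nonzero.

On $\{R=r\}$, the sequences $\phi_n+e_1$ and $\phi_n+e_2$ would force the limit to vanish. Hence this event is null. Taking $z_n=z_n^s$ with $\xi_s\in F_r$ shows that the limit is nonnegative on $\{R<r\}$ and nonpositive on $\{R>r\}$. The last assertion follows because only countably many faces are not points.

(b) Let $\lambda\le d(\xi_s)\le\rho$. By Lemma 3.2, a.s.
$$\frac{G^1(z_n^s)}n\to\max_{0\le\tau\le s/\lambda}g\big(\xi_s+\tau(1-\lambda,-\lambda)\big)=h(\lambda)\cdot\xi_s.$$
The equality follows from (2.2): the vector $(1-\lambda,-\lambda)$ is orthogonal to $h(\lambda)$, and the density of the argument passes through $\lambda$. Likewise, $G^2(z_n^s)/n\to h(\rho)\cdot\xi_s$.

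By (2.2), the affine function $s\mapsto(h(\lambda)-h(\rho))\cdot\xi_s$ is negative on $F_\lambda$ and positive on $F_\rho$. The monotonicity of $D$ now gives the result.

(c) Choose $r_j\to r$ in $(0,1)$, alternately strictly above and strictly below $r$. Given $0=n_0<n_1<\cdots$, put $\theta_i=r_j$ for $n_{j-1}<i\le n_j$, and
$$a_k=\Big\lfloor\sum_{i\le k}\frac{1-\theta_i}{\theta_i}\Big\rfloor,\qquad b_k=\Big\lfloor\sum_{i\le k}\frac{\theta_i}{1-\theta_i}\Big\rfloor.$$
This interface is conical with $\lambda=\rho=r$.

We choose the $n_j$ inductively. If $\theta_i$ were equal to $r_j$ for all $i>n_{j-1}$, then (3.5) would give $d(\phi_n)\to r_j$. But $\phi_n$ involves only the $a_k,b_k$ with $k\le n$. So we can take $n_j$ large enough that $d(\phi_{n_j})-r$ has the sign of $r_j-r$ with probability at least $1-2^{-j}$. By Borel–Cantelli, $\phi_n/n$ crosses the whole of $F_r$ infinitely often. □

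## 4. Proof of the result for second-class particles

The weights are now exponential with mean 1. Let $G=\max(G^1,G^2)$, with $G(0)=0$, and let $\psi_t$ be the last site of $\phi$ with $G\le t$. Under the coupling of [8] and [7, Proposition 2.2], which makes no use of asymptotic densities,
$$X(t)=\psi_t(1)-\psi_t(2).$$
The interface steps to whichever neighbor is occupied first [7, (2.12)], so
$$G(\psi_t)\le t<G(\psi_t+e_1)=G^2(\psi_t+e_1). \tag{4.1}$$
By Lemma 3.2, a.s.
$$T(x,y)=g(y-x)+o(|y|+|y-x|) \tag{4.2}$$
as $|y|\to\infty$ in $\mathbb Z_+^2$, uniformly over $x\le y$ in $\{A_k\}\cup\{B_m\}$. Since $g(z)\ge|z|$, it follows that $|\psi_t|\le t+o(t)$. Also $|\psi_t|\to\infty$.

**LEMMA 4.1.** *If $\lambda\le\rho$ and $u<u'$, then $\Lambda(t,u')-\Lambda(t,u)\to\infty$ as $t\to\infty$.*

PROOF. Choose $u''\in(u,u')$ different from $\lambda$. If $u''>\lambda$, then $S_-^{u''}$ is unbounded above, so any maximizer $y$ in $M_-(t,u'')$ tends to infinity. Then
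$$M_-(t,u')\ge M_-(t,u'')+(u'-u'')y.$$
This suffices, since $M_-$ is nondecreasing and $M_+$ is nonincreasing in $u$. If $u''<\lambda$, then $u''<\rho$, and we argue in the same way with $M_+$. □

**LEMMA 4.2.** *Suppose that $t\to\infty$ and that $u=u(t)\in(0,1)$ is such that $x=(1-2u)t$ is an integer and $\Lambda(t,u)\to\infty$. Then eventually there is $z\in\mathbb Z_+^2$ with $|z|=O(t)$, $z(1)-z(2)=x$ and $\bar G^2(z)\le t<\bar G^1(z)$.*

PROOF. The curve $\{g=t\}$ consists of the points $((t+w)^2,(t-w)^2)/(4t)$ with $|w|\le t$. It follows that, on the line $z(1)-z(2)=x$, we have $\bar G^1(z)>t$ if $z(2)>J$, and $\bar G^2(z)\le t$ if $z(1)<I$, where
$$J=\min_{k\ge1}\Big\{k+\frac{(2ut-|A_k|)_+^2}{4t}\Big\},\qquad I=\min_{m\ge1}\Big\{m+\frac{(2(1-u)t-|B_m|)_+^2}{4t}\Big\}.$$

Let $N(y)$ be the number of particles in $[-y,-1]$. Then $N(|A_k|)=k$ and $|A_{N(y)+1}|>y$. So $J$ is within 1 of
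$$\min_{y\ge0}\Big\{N(y)+\frac{(2ut-y)_+^2}{4t}\Big\}.$$
As $N$ is nondecreasing, dropping the positive part changes this minimum by at most $1/(4t)$. Expanding the square, and arguing symmetrically for $I$, gives
$$J=u^2t-M_-(t,u)+O(1),\qquad I=(1-u)^2t-M_+(t,u)+O(1).$$
Take $z(1)=\lceil I\rceil-1\ge0$. Then $z(2)=u^2t-M_+(t,u)+O(1)=J+\Lambda(t,u)+O(1)$, which eventually exceeds $J$. □

PROOF OF THEOREM 3. (a) Either $R<\lambda$ or $R>\rho$; by symmetry, consider the first case. Lemma 3.5(ii) gives
$$G(\phi_n)\le G^1(\phi_n+e_2)\le T(0,\phi_n+e_2)+O(1).$$
With (2.1) and (4.2), this yields $G(\phi_n)=g(\phi_n)+o(n)$. So $\psi_t/t$ converges to the point of $\{g=1\}$ with density $R$. That point is $((1-R)^2,R^2)$.

(b) By symmetry, it is enough to exclude a sequence $t\to\infty$ along which $u_t\to u_*$ and $\psi_t/t\to\zeta$, with $\zeta(1)-\zeta(2)<1-2u_*$. Since $|\zeta|\le1$, we can choose $u\in(u_*,1)$ with $\zeta(1)-\zeta(2)<1-2u$.

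Perturb $u$ by $O(1/t)$ so that $(1-2u)t$ is an integer. Then $\Lambda(t,u)\to\infty$ by Lemma 4.1. Let $z$ be given by Lemma 4.2, and pass to a subsequence with $z/t\to\zeta'$. We have
$$\zeta'(1)-\zeta'(2)>\zeta(1)-\zeta(2),$$
which leaves three cases.

*Case 1: $\zeta'(1)>\zeta(1)$ and $\zeta'(2)\ge\zeta(2)$.* By (4.1), some $B_m$ has $T(B_m,\psi_t+e_1)>t$. For large $t$ we have $B_m\le z$, and hence $g(z-B_m)\le t$. So $B_m/t$ has a limit point $\beta$, and (4.2) gives $g(\zeta'-\beta)\le1\le g(\zeta-\beta)$. This is impossible, since $g$ is strictly increasing in each coordinate.

*Case 2: $\zeta'(1)\le\zeta(1)$ and $\zeta'(2)<\zeta(2)$.* Some $A_k\le z$ has $g(z-A_k)>t$. For large $t$ we have $A_k\le\psi_t$, and hence $T(A_k,\psi_t)\le t$. By (4.2), $A_k/t$ has a limit point $\alpha$ with $g(\zeta-\alpha)\le1\le g(\zeta'-\alpha)$. This is impossible for the same reason.

*Case 3: $\zeta'(1)>\zeta(1)$ and $\zeta'(2)<\zeta(2)$.* The rectangle with upper left corner $\psi_t+e_1$ and lower right corner $z$ has both sides of order $t$. By monotonicity, $D<0<\bar D$ throughout it. So $|\phi_n-\bar\phi_n|$ is of order $t$ at some level $n$ of order $t$, contrary to Theorem 1(b).

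(c) By (b), we must show that $u_t\to u$ if and only if (2.6) holds. Concave duality gives
$$M_\pm(t,u)=\sup_{w\ge0}\Big\{\hat S^u_\pm(w)-\frac w{4t}\Big\},\qquad\hat S_\pm^u(w)=\inf_{t>0}\Big\{M_\pm(t,u)+\frac w{4t}\Big\}. \tag{4.3}$$
Since $\sqrt w$ is concave and nondecreasing, we also have
$$|\hat S_\pm^{u'}(w)-\hat S_\pm^u(w)|\le|u'-u|\sqrt w. \tag{4.4}$$

Suppose that $u_t\to u$, and let $\varepsilon>0$. Then $\Lambda(t,u+\varepsilon)\ge0$ for large $t$. As $M_\pm$ are nonnegative and nondecreasing in $t$, there is a constant $C$ with $M_+(t,u+\varepsilon)\le M_-(t,u+\varepsilon)+C$ for all $t>0$. By (4.3) and (4.4),
$$\hat S^u_+(w)-\hat S^u_-(w)\le2\varepsilon\sqrt w+C.$$
Using $u-\varepsilon$ gives the opposite bound, and (2.6) follows.

Conversely, assume (2.6) and let $\varepsilon>0$. For some $C$ and all $y$,
$$S_+^{u+\varepsilon}(y)\le\hat S_+^u(y^2)-\varepsilon y\le\hat S_-^u(y^2)+C.$$
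By (4.3), $M_+(t,u+\varepsilon)\le M_-(t,u)+C$, so $\Lambda(t,u+\varepsilon)\ge-C$. Lemma 4.1 gives $\Lambda(t,u+2\varepsilon)\to\infty$, and hence $u_t<u+2\varepsilon$ eventually. Symmetrically, $u_t>u-2\varepsilon$ eventually. □
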